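\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{statement}{}[section]
\newtheorem{theorem}[statement]{Theorem}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{definition}[statement]{Definition}

\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\e{{\rm e}}
\newcommand\ind{{\bf 1}}
\newcommand\Id{\mathfrak I}
\newcommand\Lu{{\cal L}}
\newcommand\qed{\hfill $\square$ \par\medskip}
\newcommand\pf{\noindent{\bf Proof.} }

\title{\bf Composition operators on Hardy spaces and operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{We show that a composition operator from $H^p$ to $H^q$, $1\le p,q<\infty$, belongs to exactly the same quasi-Banach operator ideals as an explicit diagonal operator, built from the measures of the dyadic Carleson windows. As consequences, we characterize the nuclear composition operators on $H^p$ and the absolutely summing ones on $H^1$, extend Luecking's theorem to approximation numbers on $H^p$, and determine the closed ideal generated by any composition operator on $H^p$.}

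\section{Introduction}

This paper takes up the general question behind the work \cite{LENS} of Lef\`evre, Li, Queff\'elec and Rodr{\'\i}guez-Piazza on lens maps.

We write $\D$ for the open unit disk, $\T$ for its boundary, and $A$ and $m$ for their normalized Lebesgue measures. A \emph{Schur function} is an analytic map $\varphi\colon\D\to\D$. It induces the composition operator $C_\varphi f=f\circ\varphi$, which is bounded on each Hardy space $H^p$. The image $m_\varphi$ of $m$ under the boundary function $\varphi^*$ is a Carleson measure on $\overline\D$.

In \cite{LENS}, explicit symbols serve to test when $C_\varphi$ is in a Schatten class, is weakly compact, or is Dunford-Pettis. These are cases of one problem, whose study goes back to Shapiro and Taylor \cite{ST}: \emph{given an operator ideal, which composition operators belong to it?} On $H^2$ the singular values decide, and Luecking \cite{LUE} settled the case of the Schatten classes. On Bergman spaces, which are isomorphic to $\ell^p$, Domenig \cite{DOM} used a reduction to diagonal operators. On $H^p$ with $p\ne2$, ideals have been treated one at a time, each by its own method (\cite{SAR}, \cite{CM}, \cite{LNST}, \cite{LR}).

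We treat all quasi-Banach ideals at once, for arbitrary symbols. In Section~\ref{diag} we prove that $C_\varphi\colon H^p\to H^q$ and the diagonal operator $D_\varphi$ defined below can each be written as a rapidly convergent series of operators factoring through the other. The non-reflexive space $H^1$ is included. In Section~\ref{approx} we deduce that the approximation numbers of $C_\varphi$ on $H^p$ are in $\ell^u$ if and only if $C_\varphi$ is in the Schatten class $S_{2u/p}$ on $H^2$. We also find their exact order for the spread lens maps of \cite{LENS}. In Section~\ref{nuclear} we characterize nuclearity on $H^p$, and absolute summability on $H^1$, the case left out of \cite{LR}. In Section~\ref{closed} we show that the composition operators on a given $H^p$ generate at most three closed ideals.
\medskip

Here is the diagonal operator. For an arc $U\subseteq\T$, put $|U|=m(U)$ and
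\[
W_U=\{t\xi\,;\ \xi\in U,\ 1-|U|\le t\le1\}.
\]
The letters $I,J,K$ always denote half-open dyadic arcs, $\T$ included. The sets $R_I=\{w\in W_I\,;\ |w|<1-|I|/2\}$ form a partition of $\D$.

\begin{definition}[Diagonal model]
For a finite positive measure $\mu$ on $\overline\D$ and $1\le q<\infty$, $X^q(\mu)$ is the Banach space of the scalar families $c=(c_I)$ such that
\[
\|c\|_{X^q(\mu)}=\Big\|\Big(\sum_I|c_I|^2\ind_{W_I}\Big)^{1/2}\Big\|_{L^q(\mu)}<\infty ,
\]
the coordinates with $\mu(W_I)=0$ being discarded. The \emph{diagonal model} of $C_\varphi\colon H^p\to H^q$ is the formal identity
\[
D_\varphi\colon X^p(m)\longrightarrow X^q(m_\varphi).
\]
\end{definition}

The unit vectors form a $1$-unconditional basis of $X^q(\mu)$. The space $X^p(m)$ is the dyadic Hardy space written in the Haar basis, and it is isomorphic to $H^p$ (see \cite{MUL}). We denote by $P_\Lambda$ the projection onto the coordinates in a set $\Lambda$, and we put
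\[
\tau_I=m_\varphi(W_I)/|I| .
\]
These numbers are bounded.

\section{Diagonalization of composition operators}\label{diag}

For operators $T$ and $S$ between Banach spaces and $0<r\le1$, we write $T\prec_r S$ if there are bounded operators $A_n,B_n$ with
\[
T=\sum_nA_nSB_n,\qquad \sum_n\big(\|A_n\|\,\|B_n\|\big)^r<\infty .
\]
This relation is transitive. If $S\ne0$, it holds for every $T$ of finite rank. A quasi-Banach operator ideal $\Id$ has an equivalent $r$-norm for some $r$ (\cite{PIE}, Chapter~6). For this $r$, the relations $T\prec_rS$ and $S\in\Id$ imply $T\in\Id$.

\begin{theorem}\label{main}
Let $\varphi$ be a Schur function and $1\le p,q<\infty$. Then $C_\varphi\colon H^p\to H^q$ is bounded if and only if $D_\varphi\colon X^p(m)\to X^q(m_\varphi)$ is, and in that case
\[
C_\varphi\prec_rD_\varphi\quad\text{and}\quad D_\varphi\prec_rC_\varphi\qquad\text{for every }0<r\le1 .
\]
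In particular, for every quasi-Banach operator ideal $\Id$, one has $C_\varphi\in\Id$ if and only if $D_\varphi\in\Id$.
\end{theorem}

Two ideas are borrowed. One is Luecking's \cite{LUE}: a matrix indexed by a sparse family of windows is a small perturbation of its diagonal. The other is the use of square-function sequence spaces and almost diagonal matrices, as in Frazier and Jawerth \cite{FJ}; tent spaces were applied to embeddings of $H^p$ in \cite{LUE2}. The difficulties here are that $m_\varphi$ need not be doubling, and that there is no Riesz projection for $q=1$.
\medskip

We shall use the following classical facts. For a function $G$ on $\D$, put $\Lu G(\xi)=(\int_{\Gamma(\xi)}|G|^2dA)^{1/2}$, where $\Gamma(\xi)$ is a Stolz region of large fixed aperture. The area theorem \cite{CAL} says that $\|g-g(0)\|_{H^q}\approx\|\Lu g'\|_q$ for analytic $g$. With the Khintchine-Kahane inequalities, it gives, for $g_j\in H^\infty$,
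\begin{equation}\label{area}
\Big\|\Lu\Big(\sum|g_j'|^2\Big)^{1/2}\Big\|_q\lesssim\Big\|\Big(\sum|g_j|^2\Big)^{1/2}\Big\|_{L^q(m)} .
\end{equation}
Let $\sigma_a(z)=(a-z)/(1-\bar az)$. For a positive measure $\gamma$ on $\D$, the quantity
\[
[\gamma]=\sup_{a\in\D}\int(1-|\sigma_a|^2)\,d\gamma
\]
is M\"obius invariant and comparable to the Carleson constant of $(1-|z|^2)\,d\gamma$. Carleson's theorem reads
\begin{equation}\label{carleson}
\int|u|^2(1-|z|^2)\,d\gamma\lesssim[\gamma]\,\|u\|_{L^2(m)}^2
\end{equation}
for Poisson integrals $u$. Moreover $[\,|g'|^2dA]\lesssim\|g\|_\infty^2$ (\cite{GAR}, Chapters II and VI). Finally (\cite{CMS}), with $q'$ the conjugate exponent,
\begin{equation}\label{tent}
\int_\D|FG|\,(1-|z|^2)\,dA\lesssim
\begin{cases}\|\Lu F\|_q\,\|\Lu G\|_{q'}&\text{if }q>1,\\[2pt]
\|\Lu F\|_1\,[\,|G|^2dA]^{1/2}&\text{if }q=1.\end{cases}
\end{equation}

\noindent{\bf Proof of Theorem~\ref{main}.} Write $\mu=m_\varphi$. Fix $r$ and an integer $\kappa>6q/r$, and put $N=7\kappa$. Constants may depend on $p,q,\varphi$ and $\kappa$, but never on arcs or on summation indices.

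Let $\xi_I$ be the center of $I$. For $h\ge1$, let $hI$ be the arc of center $\xi_I$ and length $\min(1,h|I|)$. Put $a_I=(1-|I|/2)\xi_I$ and
\[
k_I(w)=\frac{1-|a_I|}{1-\bar a_Iw},\qquad f_I=k_I^{N+1},\qquad t_{IJ}=\frac{|I|}{|J|}\,|k_J(a_I)|^{N+2}.
\]
On $\overline\D$ we have $\ind_{W_I}\lesssim|k_I|\le1$, and $|k_I|\lesssim1/h$ outside $W_{hI}$. Hence
\begin{equation}\label{layers}
|k_I|^N\lesssim\sum_{i\ge0}2^{-iN}\ind_{W_{2^iI}} .
\end{equation}
Since $|f_J'|\approx|k_J|^{N+2}/|J|$, we have
\begin{equation}\label{near}
|f_J'|\approx t_{IJ}\,|f_I'|
\end{equation}
at bounded hyperbolic distance from $a_I$, and in particular on $R_I$. Let $d(I,J)$ be the hyperbolic distance from $a_I$ to $a_J$, normalized so that
\begin{equation}\label{dist}
\e^{-d(I,J)}\approx\frac{|I|\,|J|}{|1-\bar a_Ia_J|^2}\,.
\end{equation}
The points $a_I$ are separated, and $O(\e^t)$ arcs $J$ satisfy $d(I,J)\le t$.

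We need an auxiliary Banach space $X_*$, with norm
\[
\|c\|_*=\Big\|\Big(\sum_I|c_I|^2|k_I|^N\Big)^{1/2}\Big\|_{L^q(\mu)}\gtrsim\|c\|_{X^q(\mu)} ,
\]
and the formal identity $D_*\colon X^p(m)\to X_*$. We shall find a set $\cal G$ of arcs such that
\begin{equation}\label{plan}
C_\varphi\prec_rD_*\prec_rD_\varphi P_{\cal G}\prec_rC_\varphi .
\end{equation}
In each of these relations, the proof will show that boundedness of the right-hand operator implies that of the left-hand one. As $D_\varphi$ factors through $D_*$, and $D_\varphi P_{\cal G}$ through $D_\varphi$, the theorem follows.

\bigskip
\noindent{\bf First step: $C_\varphi\prec_rD_*$.}

\begin{lemma}\label{sums}
There is a function $\varepsilon(L)$, $L\ge0$, tending to $0$ at infinity, such that on $\overline\D$
\[
\sum_{J;\ d(I,J)\ge L}t_{IJ}\le\varepsilon(L),\qquad
\sum_{I;\ d(I,J)\ge L}t_{IJ}\,|f_I|^2\le\varepsilon(L)\,|k_J|^N .
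\]
Consequently, if $|b_I|\le\sum_{J;\ d(I,J)\ge L}t_{IJ}|c_J|$ for all $I$, then
\begin{equation}\label{schur}
\sum_I|b_I|^2|f_I|^2\le\varepsilon(L)^2\sum_J|c_J|^2|k_J|^N .
\end{equation}
\end{lemma}

\pf Put $\lambda=|I|/|J|$ and $x=\lambda|k_J(a_I)|^2$. By \eqref{dist}, $x\lesssim\min(\e^{-L},\lambda,1/\lambda)$ when $d(I,J)\ge L$. Next,
\[
|1-\bar a_Jw|\le|1-\bar a_Ja_I|+|1-\bar a_Iw| ,
\]
and both terms on the right are at least $1-|a_I|$. This gives $|k_J(a_I)\,k_I(w)|\le2|k_J(w)|$. Hence
\[
t_{IJ}\le x\,|k_J(a_I)|^2,\qquad t_{IJ}|f_I(w)|^2\le2^Nx\,|k_I(w)|^2\,|k_J(w)|^N .
\]
The sum of $|k_K(w)|^2$ over one dyadic generation is bounded, uniformly in $w$. Summing generation by generation, we obtain the two estimates with $\varepsilon(L)=C\sum_{j\ge0}\min(\e^{-L},2^{-j})$. Then \eqref{schur} follows from the Cauchy-Schwarz inequality. \qed

\begin{lemma}\label{synthesis}
If $g$ is analytic and $|g'|\le\sum_J|c_Jf_J'|$, then
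\[
\|g\circ\varphi-g(\varphi(0))\|_{H^q}\lesssim\|c\|_* .
\]
\end{lemma}

\pf Put $b_I=\sum_Jt_{IJ}|c_J|$. By \eqref{near}, $|g'|\lesssim b_I|f_I'|$ on $R_I$. Therefore $|(g\circ\varphi)'|^2\lesssim\sum_Ib_I^2|(f_I\circ\varphi)'|^2$. Apply the area theorem, \eqref{area}, and \eqref{schur} with $L=0$. \qed

Choose $\rho<1$ such that $|\sigma_{a_I}|\le\rho^2$ on $R_I$ for all $I$. For $f\in H^p$, expand
\[
|I|\,f'=\sum_{l\ge0}(B_lf)_I\,(\sigma_{a_I}/\rho)^l .
\]
By Cauchy's inequalities and subharmonicity, $|(B_lf)_I|^2$ is at most a constant times the integral of $|f'|^2$ over the disk $\{|\sigma_{a_I}|<\sqrt\rho\}$. These disks have bounded overlap, and lie in $\Gamma(\xi)$ when $\xi\in I$. By the area theorem, the operators $B_l\colon H^p\to X^p(m)$ are uniformly bounded.

Define $g_{l,I}$ by $g_{l,I}(\varphi(0))=0$ and
\[
g_{l,I}'(w)=\frac{N+1}{|I|}\int_{R_I}\Big(\frac{\sigma_{a_I}(z)}\rho\Big)^l\frac{(1-|z|^2)^N}{(1-\bar zw)^{N+2}}\,dA(z).
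\]
Then $|g_{l,I}'|\lesssim\rho^l|f_I'|$. By Lemma~\ref{synthesis}, $A_lc=\sum_Ic_I\,g_{l,I}\circ\varphi$ defines an operator $A_l\colon X_*\to H^q$ of norm $O(\rho^l)$. The reproducing formula for weighted Bergman spaces, applied to $f'$, gives
\[
f-f(\varphi(0))=\sum_{l}\sum_I(B_lf)_I\,g_{l,I} ,
\]
with absolute and locally uniform convergence. Thus $C_\varphi$ is the sum of $\sum_lA_lD_*B_l$ and of an operator of rank one. This completes the first step.

\bigskip
\noindent{\bf Second step: $D_*\prec_rD_\varphi P_{\cal G}$.}
\medskip

Call an arc \emph{admissible} if it is dyadic, or is the image of a dyadic arc by the rotation of angle $2\pi/3$. Every arc $U$ lies in an admissible arc of length at most $6|U|$. The next lemma is a variant, for arbitrary measures, of a device of \cite{FJ}.

\begin{lemma}\label{sets}
Let $\nu$ be a finite measure on $\overline\D$, let $U_i$ be admissible arcs, and let $E_i,F_i\subseteq W_{U_i}$ satisfy
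\[
\nu(E_i)\le\alpha\,\nu(W_{U_i}),\qquad\nu(F_i)\ge\beta\,\nu(W_{U_i})>0 .
\]
Then, for $1\le q<\infty$,
\[
\Big\|\Big(\sum|c_i|^2\ind_{E_i}\Big)^{1/2}\Big\|_{L^q(\nu)}\le C_q\,\alpha^{1/(2q)}\beta^{-2}\,\Big\|\Big(\sum|c_i|^2\ind_{F_i}\Big)^{1/2}\Big\|_{L^q(\nu)} .
\]
\end{lemma}

\pf We may assume that $\alpha\le1$, that the sums are finite and that $c_i\ne0$. Put $G=\sum|c_i|^2\ind_{E_i}$, $H=\sum|c_i|^2\ind_{F_i}$ and $s=q/2$. We show that $\|G\|_s\lesssim\alpha^{1/q}\beta^{-3}\|H\|_s$.

Let $M$ be the maximal operator formed with the $\nu$-averages over admissible windows. Windows of the same grid are nested or disjoint, so $M$ is bounded on $L^t(\nu)$ for $t>1$, by Doob's inequality.

If $s\ge1$, take $g\ge0$ in $L^{s'}(\nu)$. H\"older's inequality gives
\[
\int_{E_i}g\,d\nu\le\alpha^{1/q}\beta^{-1}\int_{F_i}(Mg^{q'})^{1/q'}d\nu .
\]
Multiply by $|c_i|^2$ and sum. Since $q'<s'$, the claim follows by duality.

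If $1/2\le s<1$, put $v=(MH^{1/4})^4$, so that $\|v\|_s\lesssim\|H\|_s$. On $W_{U_i}$, the function $v^{1/4}$ is at least $\beta$ times the average of $H^{1/4}$ on $F_i$. By Jensen's inequality, $v^{s-1}$ is there at most $\beta^{-2}$ times the average of $H^{s-1}$ on $F_i$. Hence $\int Gv^{s-1}\le\alpha\beta^{-3}\int H^s$. We conclude with
\[
\int G^s\le\Big(\int Gv^{s-1}\Big)^s\Big(\int v^s\Big)^{1-s}.
\]
\qed

Let $\cal G$ be the set of \emph{regular} arcs, that is, of those $J$ such that
\[
\mu(W_K)\le\e^{\kappa d(J,K)}\mu(W_J)\qquad\text{for all }K .
\]
For each $I$, let $\pi(I)$ be an arc $J$ maximizing $\e^{-\kappa d(I,J)}\mu(W_J)$, with $\pi(I)=I$ when $I$ is regular. By the triangle inequality, $\pi(I)\in\cal G$. For an integer $\delta\ge0$, let ${\cal D}_\delta$ be the set of $I$ with $\delta\le d(I,\pi(I))<\delta+1$.

The window $W_{hI}$ is covered by two dyadic windows $W_K$ with $d(I,K)\le\log h+C$. The maximality of $\pi(I)$ therefore gives
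\begin{equation}\label{doubling}
\mu(W_{hI})\lesssim h^\kappa\,\e^{-\kappa\delta}\mu(W_{\pi(I)}),\qquad I\in{\cal D}_\delta,\ h\ge1 .
\end{equation}
In particular, using \eqref{layers},
\begin{equation}\label{regular}
\mu(W_I)\gtrsim|I|^\kappa\quad\text{and}\quad\int|k_I|^Nd\mu\lesssim\mu(W_I),\qquad I\in\cal G .
\end{equation}

\begin{lemma}\label{transfer}
If $c$ is supported by ${\cal D}_\delta$, then
\[
\|c\|_*\lesssim\e^{-\kappa\delta/(2q)}\Big\|\Big(\sum_I|c_I|^2\ind_{W_{\pi(I)}}\Big)^{1/2}\Big\|_{L^q(\mu)} .
\]
In particular, $\|c\|_*\lesssim\|c\|_{X^q(\mu)}$ if $c$ is supported by $\cal G$. This holds with any finite exponent $\ge1$ in place of $q$. The last inequality also holds, for all $c$, when $\mu$ is replaced by $m$.
\end{lemma}

\pf By \eqref{dist}, $\pi(I)\subseteq C\e^\delta I$. So, for $i\ge0$, there is an admissible arc $U$ with
\[
2^iI\cup\pi(I)\subseteq U\subseteq C\,2^i\e^\delta I .
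\]
By \eqref{doubling}, Lemma~\ref{sets} applies to the sets $E=W_{2^iI}$ and $F=W_{\pi(I)}$, with $\alpha\approx2^{i\kappa}\e^{-\kappa\delta}$ and $\beta\approx2^{-i\kappa}$. It gives a factor at most $C\,2^{3i\kappa}\e^{-\kappa\delta/(2q)}$. Now use \eqref{layers} and sum over $i$; the series converges because $N/2>3\kappa$. For the measure $m$, \eqref{doubling} holds with $\pi(I)=I$ and $\delta=0$, and the proof is the same. \qed

Split ${\cal D}_\delta$ into $O(\e^\delta)$ classes $\cal C$ on each of which $\pi$ is injective. Let $T_{\cal C}$ move the coordinate $I\in\cal C$ to the place $\pi(I)$ and erase the other coordinates. By Lemma~\ref{sets} with $\nu=m$, its norm on $X^p(m)$ is $O(\e^{2\delta})$. Put $(V_{\cal C}b)_I=\ind_{\cal C}(I)\,b_{\pi(I)}$. By Lemma~\ref{transfer}, $V_{\cal C}\colon X^q(\mu)\to X_*$ has norm $O(\e^{-\kappa\delta/(2q)})$. Coordinate by coordinate,
\[
D_*=\sum_{\cal C}V_{\cal C}\,D_\varphi P_{\cal G}\,T_{\cal C} ,
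\]
and by the choice of $\kappa$,
\[
\sum_{\cal C}\big(\|V_{\cal C}\|\,\|T_{\cal C}\|\big)^r\lesssim\sum_\delta\e^{\delta(3-\kappa r/(2q))}<\infty .
\]
This completes the second step.

\bigskip
\noindent{\bf Third step: $D_\varphi P_{\cal G}\prec_rC_\varphi$.}
\medskip

We have to recover the coefficients $c_I$ from $\sum c_If_I\circ\varphi$. For $L_0>0$, let $\Delta_I$ be the union of the $R_K$ with $d(I,K)<L_0$, and define a measure on $\D$ by
\[
d\lambda_I=\ind_{\Delta_I}(\varphi)\,|(f_I\circ\varphi)'|^2(1-|z|^2)\,dA .
\]

\begin{lemma}\label{mass}
There are $L_0$, $c_0>0$ and a cofinite subset ${\cal G}'$ of $\cal G$ such that $\lambda_I(\D)\ge2c_0\,\mu(W_I)$ for $I\in{\cal G}'$.
\end{lemma}

\pf For every $K$, the Littlewood-Paley identity gives
\[
\int_\D|(f_K\circ\varphi)'|^2(1-|z|^2)\,dA\approx\int|f_K|^2d\mu-|f_K(\varphi(0))|^2 .
\]
Take $K=I$ regular. The last term is $O(|I|^{2N+2})$, which is $o(\mu(W_I))$ as $|I|\to0$, by \eqref{regular}. So the left side is at least $3c_0\,\mu(W_I)$ for some $c_0>0$, with finitely many exceptions.

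By \eqref{near}, and since $t_{KI}\le1$, the part of this integral over $\varphi^{-1}(R_K)$ is at most $C\,t_{KI}\int|f_K|^2d\mu$. By Lemma~\ref{sums} and \eqref{regular}, the arcs with $d(I,K)\ge L_0$ contribute at most $C\varepsilon(L_0)\,\mu(W_I)$ in total. Take $L_0$ large. \qed

From now on $L_0$ is fixed. The next two lemmas are needed because of the case $q=1$. The first is a form of \cite{MEM}, Theorem~4.19. Put
\[
\omega_I=\frac1{|I|}\int|k_I|^Nd\mu .
\]
Then $\tau_I\lesssim\omega_I$ for all $I$, and $\tau_I\approx\omega_I$ for regular $I$. Also $\omega_K\approx\omega_I$ when $d(I,K)$ is bounded.

\begin{lemma}\label{monotone}
If $J\subseteq I$, then $\omega_J\lesssim\omega_I$.
\end{lemma}

\pf Put $x=1-\bar a_Jw$ and $F(w)=x^{-1}\big(|I|/(|I|+x)\big)^N$. We have ${\rm Re}\,x>0$, and $|I|/(|I|+x)$ has modulus comparable to $|k_I(w)|$.

If $|x|\le|I|$, then $|F-1/x|\le N/|I|$, $|k_I|\approx1$ and $|k_J|^N/|J|\le{\rm Re}\,(1/x)$. If $|x|>|I|$, then $|F|$ and $|k_J|^N/|J|$ are both $O(|k_I|^N/|I|)$. In both cases,
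\[
|k_J|^N/|J|\le{\rm Re}\,F+C\,|k_I|^N/|I| .
\]
It remains to integrate. Indeed $\int F\,d\mu=F(\varphi(0))$, and $|F(\varphi(0))|\lesssim|k_I(\varphi(0))|^N\le\omega_I$ by subharmonicity. \qed

For $j\in\mathbb Z$, let ${\cal G}_j$ be the set of $I\in{\cal G}'$ with $2^{-j-1}<\tau_I\le2^{-j}$.

\begin{lemma}\label{weights}
There are sets $E_j\subseteq\T$ with bounded overlap whose harmonic measures $u_j$ satisfy
\[
\int u_j\,d\lambda_I\ge c_0\,\mu(W_I),\qquad I\in{\cal G}_j .
\]
\end{lemma}

\pf For $w\in\overline\D$, put $\omega(w)=\inf\{\omega_K\,;\ w\in W_K\}$. For $M>1$, the sets
\[
Z_j=\{2^{-j}/M\le\omega\le2^{-j}M\}
\]
have bounded overlap. Given $0<\eta<1$, we claim that for $M$ large
\begin{equation}\label{outside}
\int_{\overline\D\setminus Z_j}|f_I|^2d\mu\le\eta\,\mu(W_I),\qquad I\in{\cal G}_j .
\end{equation}
By \eqref{regular}, the integral outside $W_{hI}$ is $O(\mu(W_I)/h)$. Fix $h$ so that it is at most $\eta\,\mu(W_I)/2$, and cover $W_{hI}$ by two dyadic windows $W_K$ with $|K|\le2h|I|$. With constants depending on $h$, we have $\omega_K\approx2^{-j}$. So $\omega\le2^{-j}M$ on $W_K$ if $M$ is large.

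A point of $W_K$ where $\omega<2^{-j}/M$ lies in a window $W_J$ with $\omega_J<2^{-j}/M$. For $M$ large, Lemma~\ref{monotone} excludes $K\subseteq J$, so $J\subseteq K$. Summing over the maximal such $J$, we see that these points have measure at most $C\,2^{-j}|K|/M\le Ch\,\mu(W_I)/M$. This proves \eqref{outside}.

Put $E_j=(\varphi^*)^{-1}(Z_j)$. Let $v$ be the outer function with $|v|^2=1$ on $E_j$ and $|v|^2=1/\eta$ elsewhere on $\T$. In $\D$,
\[
|v|^2=\eta^{-(1-u_j)}\ge(1-u_j)\log(1/\eta).
\]
By \eqref{regular} and \eqref{outside}, $\|v\cdot(f_I\circ\varphi)\|_2^2\le C\mu(W_I)$, with $C$ independent of $\eta$. Also $|f_I|\approx1$ on $\Delta_I$, and $[\,|(f_I\circ\varphi)'|^2dA]\lesssim1$. Hence \eqref{carleson} gives $\int|v|^2d\lambda_I\lesssim\mu(W_I)$, so that
\[
\int(1-u_j)\,d\lambda_I\le\frac{C\,\mu(W_I)}{\log(1/\eta)}\,.
\]
Take $\eta$ small and use Lemma~\ref{mass}. \qed

For $I\in{\cal G}_j$, let $\nu_I$ be the probability measure proportional to $u_j\lambda_I$. For $F\in H^q$, put
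\[
(QF)_I=\int\frac{F'}{(f_I\circ\varphi)'}\,d\nu_I\quad\text{if }I\in{\cal G}',\qquad(QF)_I=0\quad\text{otherwise.}
\]

\begin{lemma}\label{analysis}
$Q$ is a bounded operator from $H^q$ to $X^q(\mu)$.
\end{lemma}

\pf Let $(g_I)_{I\in{\cal G}'}$ be a finitely supported family of non-negative functions, of norm at most $1$ in $L^{q'}(\mu;\ell^2)$, with $g_I$ supported by $W_I$. Let $b_I$ be the $\mu$-average of $g_I$ on $W_I$. By duality, it suffices to bound
\[
\Sigma=\sum_Ib_I\,\mu(W_I)\int\Big|\frac{F'}{(f_I\circ\varphi)'}\Big|\,d\nu_I
\]
by $C\|F\|_{H^q}$. Put
\[
G_j^2=\sum_{I\in{\cal G}_j}b_I^2\,\ind_{\Delta_I}(\varphi)\,|(f_I\circ\varphi)'|^2,\qquad G^2=\sum_ju_j^2G_j^2 .
\]
The sets $\Delta_I$ have bounded overlap, so Lemma~\ref{weights} gives
\[
\Sigma\lesssim\int_\D|F'|\,G\,(1-|z|^2)\,dA .
\]
We estimate this by \eqref{tent} and the area theorem.
\smallskip

1) \emph{The case $q>1$.} Stein's inequality \cite{STE} says that, for any filtration, $(h_n)\mapsto({\mathbb E}_nh_n)$ is bounded on $L^{q'}(\ell^2)$. Applied to the filtration generated by the dyadic windows, it gives $\|b\|_{X^{q'}(\mu)}\lesssim1$. Then \eqref{area} and Lemma~\ref{transfer}, with exponent $q'$, give $\|\Lu G\|_{q'}\lesssim1$.
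\smallskip

2) \emph{The case $q=1$.} Now $\sum g_I^2\le1$, whence $\sum_{I\subseteq K}b_I^2\mu(W_I)\le\mu(W_K)$ for all $K$. Apply this to the maximal arcs $K\in{\cal G}_j$ contained in a given $J$. We get
\[
\sum_{I\in{\cal G}_j,\ I\subseteq J}b_I^2|I|\le2|J| ,
\]
so the measures $\sum_{I\in{\cal G}_j}b_I^2|I|\,\delta_{a_I}$ are uniformly Carleson. Littlewood's inequality bounds the Nevanlinna counting function of $\varphi\circ\sigma_a$ by $\log(1/|\sigma_{\varphi(a)}|)$. The change of variable $w=\varphi(z)$ therefore gives
\[
\int G_j^2\log\frac1{|\sigma_a|}\,dA\lesssim\sum_{I\in{\cal G}_j}\frac{b_I^2}{|I|^2}\int_{\Delta_I}\log\frac1{|\sigma_{\varphi(a)}|}\,dA\lesssim\sum_{I\in{\cal G}_j}b_I^2\big(1-|\sigma_{\varphi(a)}(a_I)|^2\big)\lesssim1 .
\]
Thus $[G_j^2dA]\lesssim1$, uniformly in $j$. Apply \eqref{carleson} to $u_j\circ\sigma_a$ and to the image of $G_j^2dA$ under $\sigma_a$:
\[
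\int u_j^2G_j^2\,(1-|\sigma_a|^2)\,dA\lesssim\|\ind_{E_j}\circ\sigma_a\|_{L^2(m)}^2=u_j(a).
\]
Since the $E_j$ have bounded overlap, $\sum_ju_j$ is bounded. Hence $[G^2dA]\lesssim1$. \qed

We can now finish the third step. Put $Sc=\sum c_J(f_J-f_J(0))$. By Lemmas~\ref{synthesis} and~\ref{transfer}, applied to the identity symbol and the exponent $p$, $S$ is bounded from $X^p(m)$ to $H^p$.

Given $L$, split ${\cal G}'$ into finitely many sets $\Lambda$ whose distinct elements are at distance at least $L$. For $c$ finitely supported in $\Lambda$,
\[
P_\Lambda QC_\varphi Sc=c+Tc,\qquad(Tc)_I=\sum_{J\ne I}c_J\int\frac{f_J'}{f_I'}\circ\varphi\;d\nu_I\quad(I\in\Lambda).
\]
The measure $\nu_I$ is carried by $\varphi^{-1}(\Delta_I)$. So, by \eqref{near}, the last integral is $O(t_{IJ})$, with a constant independent of $L$. By \eqref{schur} and Lemma~\ref{transfer},
\[
\|Tc\|_{X^q(\mu)}\lesssim\varepsilon(L)\,\|c\|_*\lesssim\varepsilon(L)\,\|c\|_{X^q(\mu)} .
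\]
For $L$ large, $T$ thus has norm at most $1/2$ on $P_\Lambda X^q(\mu)$, and
\[
D_\varphi P_\Lambda=(1+T)^{-1}P_\Lambda Q\,C_\varphi\,SP_\Lambda .
\]
We sum over the sets $\Lambda$ and add the finite rank operator corresponding to ${\cal G}\setminus{\cal G}'$. This gives \eqref{plan}, and Theorem~\ref{main} is proved. \qed

\noindent{\bf Remark.} The third step produces a \emph{finite} sum of operators factoring through $C_\varphi$. If all arcs are regular for some $\kappa$, then $D_\varphi$ itself is such a sum.

\section{Approximation numbers on $H^p$}\label{approx}

From now on $q=p$. Let $a_n(T)$ be the distance from $T$ to the operators of rank less than $n$. We refer to \cite{CS} for these numbers and for the Gelfand, Kolmogorov and entropy numbers. For each of the four scales, the operators whose numbers lie in a Lorentz space $\ell^{u,v}$, with $0<u<\infty$ and $0<v\le\infty$, form a quasi-Banach ideal.

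\begin{theorem}\label{snumbers}
Let $1\le p<\infty$. The approximation numbers of $C_\varphi\colon H^p\to H^p$ are in $\ell^{u,v}$ if and only if $(\tau_I^{1/p})_I\in\ell^{u,v}$. The same holds for the Gelfand, Kolmogorov and entropy numbers. In particular, each of these sequences is in $\ell^u$ if and only if $C_\varphi\colon H^2\to H^2$ is in $S_{2u/p}$.
\end{theorem}

For $p=2$ and $u=v$, this is Luecking's theorem \cite{LUE}; finer results in Hilbert spaces are in \cite{EE}. Upper and lower estimates on $H^p$ were given in \cite{LQR}. The proof rests on a simple observation.

\begin{lemma}\label{compare}
If $\mu(W_I)\le t\,\nu(W_I)$ whenever $c_I\ne0$, then $\|c\|_{X^p(\mu)}^p\le t\,\|c\|_{X^p(\nu)}^p$.
\end{lemma}

\pf The set where $\sum|c_I|^2\ind_{W_I}>\lambda$ is the disjoint union of the windows $W_J$, where $J$ is maximal with $\sum_{I\supseteq J}|c_I|^2>\lambda$. For such $J$, we have $c_J\ne0$. Compare the distribution functions. \qed

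\noindent{\bf Proof of Theorem~\ref{snumbers}.} Let $(\tau_n^*)$ be the non-increasing rearrangement of $(\tau_I)$. Fewer than $n$ arcs have $\tau_I>\tau_n^*$. Removing them, we get $a_n(D_\varphi)\le(\tau_n^*)^{1/p}$ from the lemma.

If $0<t<\tau_n^*$, there are $n$ arcs with $\tau_I>t$. The lemma then shows that the identity of their span factors through $D_\varphi$, with factors of norms at most $1$ and $t^{-1/p}$. Therefore
\begin{equation}\label{exact}
a_n(D_\varphi)=(\tau_n^*)^{1/p},
\end{equation}
and the Gelfand and Kolmogorov numbers have the same value. The same factorization shows that the $n$-th entropy number is at least $(\tau_n^*)^{1/p}/2$. Conversely, by Carl's inequality \cite{CS}, the entropy numbers are in $\ell^{u,v}$ if the approximation numbers are. It remains to apply Theorem~\ref{main}. \qed

The lemma and Theorem~\ref{main} also give a comparison principle, for all $p$ and $q$. If $m_\varphi(W_I)\le C\,m_\psi(W_I)$ for all $I$, then $C_\varphi\colon H^p\to H^q$ lies in every quasi-Banach ideal containing $C_\psi\colon H^p\to H^q$.
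\medskip

We turn to the examples of \cite{LENS}. For $0<\theta<1$, the lens map and the spread lens map are
\[
\varphi_\theta(z)=\frac{(1+z)^\theta-(1-z)^\theta}{(1+z)^\theta+(1-z)^\theta},\qquad\tilde\varphi_\theta(z)=\varphi_\theta(z)\exp\Big(-\frac{1+z^2}{1-z^2}\Big).
\]
On $H^2$, Theorem~3.2 of \cite{LENS} gives $a_n(C_{\tilde\varphi_\theta})\lesssim(\log n/n)^{1/(2\theta)}$, and the lower bound is left open there.

\begin{proposition}
On $H^p$, $1\le p<\infty$, one has $a_n(C_{\tilde\varphi_\theta})\approx n^{-1/(p\theta)}$.
\end{proposition}

\pf The proof of Theorem~3.2 in \cite{LENS} shows that $\tau_I\approx|I|^{1/\theta}$ for all $I$. So $\tau_n^*\approx n^{-1/\theta}$, and Theorem~\ref{snumbers} gives the upper bound. As the points $a_I$ are separated, all arcs are regular for $\kappa$ large. By the remark ending Section~\ref{diag}, $a_{kn}(D_{\tilde\varphi_\theta})\lesssim a_n(C_{\tilde\varphi_\theta})$ for a fixed integer $k$. The lower bound follows from \eqref{exact}. \qed

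\noindent{\bf Remark.} Infinite series cannot be avoided in Theorem~\ref{main}. For the lens map, $\tau_I$ is non-zero for a bounded number of arcs in each generation, and $\tau_I\lesssim|I|^{1/\theta-1}$. So $a_n(D_{\varphi_\theta})$ decays geometrically, whereas $a_n(C_{\varphi_\theta})\gtrsim\e^{-b\sqrt n}$ on $H^2$ (\cite{LENS}, Theorem~2.1). Such rapid rates of decay are not distinguished by quasi-Banach ideals.

\section{Nuclear and absolutely summing operators}\label{nuclear}

An operator is \emph{nuclear} if it is the sum of an absolutely convergent series of rank one operators. It is \emph{$r$-summing} if it maps weakly $r$-summable sequences to $r$-summable ones. Both classes are Banach ideals \cite{DJT}.

\begin{theorem}\label{thnuclear}
Let $1\le p<\infty$ and $s=\max\big(1,2p/(p+2)\big)$. Then $C_\varphi$ is nuclear on $H^p$ if and only if
\begin{equation}\label{condN}
\int_\T\Big(\sum_{I\ni\xi}\big(\tau_I^{1/p}/|I|\big)^s\Big)^{1/s}dm(\xi)<\infty .
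\end{equation}
For $p\le2$, this means that $\sum\tau_I^{1/p}<\infty$, that is, $C_\varphi\in S_{2/p}$ on $H^2$.
\end{theorem}

\begin{theorem}\label{thsumming}
Let $1\le r<\infty$. Then $C_\varphi$ is $r$-summing on $H^1$ if and only if
\begin{equation}\label{condS}
\int_\T\Big(\sum_{I\ni\xi}\tau_I\,|I|^{-1/2}\Big)^2dm(\xi)<\infty .
\end{equation}
\end{theorem}

Shapiro and Taylor \cite{ST} characterized the $p$-summing composition operators on $H^p$ for $p\ge2$. Lef\`evre and Rodr{\'\i}guez-Piazza \cite{LR} characterized the $r$-summing ones for all $p>1$ and $r\ge1$, and \eqref{condS} is the limiting form of their condition. We know of no earlier characterization of nuclearity for $p\ne1,2$. As an example, $C_{\tilde\varphi_\theta}$ is nuclear on $H^p$ exactly when $p\theta<1$.
\medskip

Put $\|x\|_{t,s}=\|(\sum|x_I|^s\ind_I)^{1/s}\|_{L^t(m)}$. Call a non-negative family $(\gamma_I)$ \emph{Carleson}, with constant $C$, if $\sum_{I\subseteq J}\gamma_I|I|\le C|J|$ for all $J$. We use two standard facts.

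First, for a Carleson family and $1<t<\infty$, we have $\sum\gamma_I|I|\langle g\rangle_I^t\lesssim\|g\|_t^t$, where $\langle g\rangle_I$ is the mean of $g\ge0$ on $I$. Second, for $1<s<\infty$ (\cite{FJ}, Section~5),
\begin{equation}\label{duality}
\|x\|_{1,s}\approx\sup\Big\{\sum|x_Ib_I|\,|I|\ ;\ (|b_I|^{s'})\text{ is Carleson with constant }1\Big\}.
\end{equation}

\begin{lemma}\label{diagonal}
For weights $\nu_I\ge0$, let $j_\nu\colon X^p(m)\to\ell^p(\nu)$ be the formal identity.

1) $j_\nu$ is nuclear if and only if $\big\|(\nu_I|I|^{-p-1})\big\|_{1/p,\,s/p}<\infty$, with $s$ as in Theorem~\ref{thnuclear}.

2) For $p=1$, $j_\nu$ is $r$-summing if and only if $\big\|(\nu_I|I|^{-3/2})\big\|_{2,1}<\infty$.
\end{lemma}

\pf 1) Suppose first that $\nu$ is finitely supported, and put $y_I=(\nu_I/|I|)^{1/p}$. By trace duality and averaging over signs, the nuclear norm of $j_\nu$ is the supremum of $\sum y_I|b_I|$ over the multipliers $b$ from $\ell^p(|I|)$ to $X^p(m)$ with $\|b\|\le1$. We compute $\|b\|$, for $b\ge0$.

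If $p\le2$, then $\|c\|_{X^p(m)}^p\le\sum|c_I|^p|I|$, so $\|b\|=\sup b_I$.

If $p>2$, put $v=s'=2p/(p-2)$, so that $v/2$ is conjugate to $p/2$. For $g\ge0$,
\[
\int_\T\sum b_I^2|c_I|^2\ind_I\,g\,dm\le\Big(\sum|c_I|^p|I|\Big)^{2/p}\Big(\sum b_I^v|I|\langle g\rangle_I^{v/2}\Big)^{2/v}.
\]
So $\|b\|^v$ is at most a constant times the Carleson constant of $(b_I^v)$. Conversely, take $g=\ind_J$, and $c_I=b_I^{v/p}$ for $I\subseteq J$, $c_I=0$ otherwise. The sum $\Sigma=\sum_{I\subseteq J}b_I^v|I|$ then satisfies $\Sigma\le\|b\|^2\,\Sigma^{2/p}|J|^{2/v}$, that is, $\Sigma\le\|b\|^v|J|$.

In both cases, using \eqref{duality} when $p>2$, the nuclear norm is comparable to
\[
\big\|(y_I/|I|)\big\|_{1,s}=\big\|(\nu_I|I|^{-p-1})\big\|_{1/p,\,s/p}^{1/p}.
\]
For general $\nu$, necessity follows by monotone convergence. If the condition holds, the finite sections of $j_\nu$ form a Cauchy sequence for the nuclear norm, by dominated convergence.
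\smallskip

2) Put $F=\sum\nu_I|I|^{-3/2}\ind_I$, and suppose that $j_\nu$ is $r$-summing. Its target has cotype $2$, so it is $2$-summing (\cite{DJT}, Chapter~11). Every element of the dual unit ball of $X^1(m)$ has the form $c\mapsto\sum c_Ib_I|I|$ with $(|b_I|^2)$ Carleson with constant $1$, as one sees by testing on $\bar b$ restricted to the subarcs of $J$. Apply Pietsch's domination theorem and average over the signs of the $c_I$. We get
\begin{equation}\label{pietsch}
\Big(\sum|c_I|\,\nu_I\Big)^2\le C\sum|c_I|^2|I|^2\gamma_I ,
\end{equation}
where $\gamma_I$ is the mean of $|b_I|^2$ for the Pietsch measure. The family $(\gamma_I)$ is Carleson. Taking $c_I=|I|^{-1/2}\langle g\rangle_I$ on finite sets of arcs, we obtain $\int Fg\,dm\lesssim\|g\|_2$ for $g\ge0$. So $F\in L^2$.

Conversely, let $F\in L^2$. For the arcs with $\nu_I>0$, put
\[
\gamma_I=\nu_I|I|^{-5/2}\int_I\frac{dm}F\,.
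\]
This family is Carleson with constant $1$. As $|I|^2\le\int_IF\int_IF^{-1}$, we have
\[
\sum\frac{\nu_I^2}{|I|^2\gamma_I}\le\sum\nu_I|I|^{-3/2}\int_IF\,dm=\|F\|_2^2 .
\]
By \eqref{duality}, $c\mapsto(c_I\gamma_I^{1/2}|I|)$ maps $X^1(m)$ into $\ell^1$. By the last inequality, division by $\gamma_I^{1/2}|I|$ maps $\ell^2$ into $\ell^1(\nu)$. Thus $j_\nu$ factors through the inclusion $\ell^1\to\ell^2$, which is $1$-summing. \qed

\noindent{\bf Proof of Theorems~\ref{thnuclear} and~\ref{thsumming}.} We may assume that $m_\varphi(\T)=0$. Indeed, nuclear and $r$-summing operators send the weakly null sequence $(z^n)$ to a norm null one, while $\|\varphi^n\|_p^p\ge m_\varphi(\T)$. And each of \eqref{condN} and \eqref{condS} forces the bounded functions $\sum_{|I|=2^{-n}}\tau_I\ind_I$ to tend to $0$ almost everywhere, while their integrals are at least $m_\varphi(\T)$.

Put $\mu_I=m_\varphi(R_I)$ and $\hat\mu_I=\sum_{J\subseteq I}(|I|/|J|)^{1/4}\mu_J$. Then $\mu_I\le\tau_I|I|\le\hat\mu_I$. On $R_J$, the square function of $c$ lies between $|c_J|$ and $\sum_{I\supseteq J}|c_I|$. By H\"older's inequality,
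\[
\sum|c_I|^p\mu_I\le\|c\|^p_{X^p(m_\varphi)}\lesssim\sum|c_I|^p\hat\mu_I .
\]
So $j_\mu$ factors through $D_\varphi$, and $D_\varphi$ through $j_{\hat\mu}$. By Theorem~\ref{main}, it only remains to see that the conditions of Lemma~\ref{diagonal} pass from $\mu$ to $\hat\mu$.

Each condition has the form $\|x\|_{t,u}<\infty$, where $x_I=\mu_I|I|^{-a}$ and $a-1/4>1/\min(1,t,u)$. Choose $\gamma<\min(1,t,u)$ with $a-1/4>1/\gamma$, and put $h_n=\sum_{|J|=2^{-n}}x_J\ind_J$. For $|I|=2^{-n}$,
\[
\hat\mu_I|I|^{-a}=\sum_{k\ge0}2^{-k(a-1/4)}\sum_{J\subseteq I,\ |J|=2^{-n-k}}x_J\le\sum_{k\ge0}2^{-k(a-1/4-1/\gamma)}\,\langle h_{n+k}^\gamma\rangle_I^{1/\gamma}.
\]
The Fefferman-Stein maximal inequality \cite{FS} in $L^{t/\gamma}(\ell^{u/\gamma})$ bounds the $k$-th term by a geometrically decreasing multiple of $\|x\|_{t,u}$. This ends the proof. \qed

\section{Closed ideals}\label{closed}

An ideal is \emph{closed} if it is complete for the operator norm. The compact, weakly compact, Dunford-Pettis and strictly singular operators are examples. Put $Z_p=\ell^p$ for $p>1$. Let $Z_1$ be the $\ell^1$-sum of the spaces $H_n^1$, where $H_n^1$ is the subspace of $X^1(m)$ spanned by the arcs of length at least $2^{-n}$.

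\begin{theorem}
Let $1\le p<\infty$, let $C_\varphi$ be non-compact on $H^p$, and let $\Id$ be a closed ideal.

1) If $|\varphi^*|=1$ on a set of positive measure, then $C_\varphi\in\Id$ if and only if the identity of $H^p$ is in $\Id$.

2) Otherwise, $C_\varphi\in\Id$ if and only if the identity of $Z_p$ is in $\Id$.
\end{theorem}

For $p>1$, this is close to the trichotomy of Laitila, Nieminen, Saksman and Tylli \cite{LNST}. For $p=1$, the space $Z_1$ is not reflexive and has the Schur property. So the theorem contains Sarason's theorem \cite{SAR}, that weakly compact composition operators on $H^1$ are compact, and the description of the Dunford-Pettis ones by Cima and Matheson \cite{CM}. By \cite{LENS}, Sarason's theorem fails on some Hardy-Orlicz spaces. Those spaces are outside the scope of our method.
\medskip

\pf Let ${\cal C}_t=\{I\,;\ \tau_I>t\}$, and let $Y_t$ be its closed span in $X^p(m)$. By Lemma~\ref{compare}, $D_\varphi$ maps $Y_t$ isomorphically onto a complemented subspace, and $\|D_\varphi-D_\varphi P_{{\cal C}_t}\|\le t^{1/p}$. By Theorem~\ref{main}, $C_\varphi\in\Id$ if and only if the identity of $Y_t$ is in $\Id$ for all small $t>0$. As $C_\varphi$ is not compact, ${\cal C}_t$ is infinite for small $t$.

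The spaces $Y_t$ are classified by Gamlen and Gaudet \cite{GG} for $p>1$, and by M\"uller \cite{MUL} for $p=1$. If the points lying in infinitely many arcs of ${\cal C}_t$ form a set of positive measure, $Y_t$ is isomorphic to $H^p$. Otherwise it is isomorphic to $Z_p$, unless $p=1$ and the indicator of ${\cal C}_t$ is a Carleson family, in which case it is isomorphic to $\ell^1$.

The functions $\sum_{|I|=2^{-n}}\tau_I\ind_I$ converge almost everywhere to the density of the restriction of $m_\varphi$ to $\T$. Indeed, the contribution of $\D$ is a positive supermartingale whose integrals tend to $0$. So the first alternative occurs for small $t$ exactly when $m_\varphi(\T)>0$. It remains to show that ${\cal C}_t$ is not Carleson for small $t$.

Suppose that every ${\cal C}_t$ is Carleson. Fix $t_0$ with ${\cal C}_{t_0}$ infinite, and take $J\in{\cal C}_{t_0}$ and $\xi\in J$. The constants below do not depend on $J$. By Lemma~\ref{monotone}, $\omega_I\gtrsim1$ for each $I\supseteq J$. By \eqref{layers} and the boundedness of $\tau$, there is an arc $K$ at bounded distance from $I$ with $\tau_K\ge t$, for a fixed $t>0$.

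Among the first $k$ generations below $K$, there is one in which the arcs of ${\cal C}_{t/3}$ have total length $O(|K|/k)$. For a fixed large $k$, the windows of that generation inside $W_K$ have total measure at most $2t|K|/3$. Hence $m_\varphi$ gives mass at least $t|K|/3$ to a hyperbolic disk of bounded radius about $a_I$.

On that disk, the Poisson kernel $P(w,\xi)=(1-|w|^2)/|\xi-w|^2$ is at least $c/|I|$. Summing over $I\supseteq J$, with bounded overlap, and then using Fatou's lemma, we get
\[
\log\frac1{|J|}\lesssim\int_\D P(w,\xi)\,dm_\varphi(w)\le P(\varphi(0),\xi)\le\frac2{1-|\varphi(0)|}\,.
\]
This is impossible, since $J$ can be arbitrarily small. \qed

\begin{thebibliography}{99}

\bibitem{CAL} A. P. Calder\'on, Commutators of singular integral operators, Proc. Nat. Acad. Sci. USA 53 (1965), 1092--1099.

\bibitem{CS} B. Carl, I. Stephani, Entropy, Compactness and the Approximation of Operators, Cambridge University Press (1990).

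\bibitem{CM} J. A. Cima, A. Matheson, Completely continuous composition operators, Trans. Amer. Math. Soc. 344 (1994), 849--856.

\bibitem{CMS} R. R. Coifman, Y. Meyer, E. M. Stein, Some new function spaces and their applications to harmonic analysis, J. Funct. Anal. 62 (1985), 304--335.

\bibitem{DJT} J. Diestel, H. Jarchow, A. Tonge, Absolutely Summing Operators, Cambridge University Press (1995).

\bibitem{DOM} T. Domenig, Composition operators belonging to operator ideals, J. Math. Anal. Appl. 237 (1999), 327--349.

\bibitem{EE} O. El-Fallah, M. El Ibbaoui, Trace estimates of Toeplitz operators on Bergman spaces and applications to composition operators, arXiv:2101.12268.

\bibitem{FS} C. Fefferman, E. M. Stein, Some maximal inequalities, Amer. J. Math. 93 (1971), 107--115.

\bibitem{FJ} M. Frazier, B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

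\bibitem{GG} J. L. B. Gamlen, R. J. Gaudet, On subsequences of the Haar system in $L_p[0,1]$, Israel J. Math. 15 (1973), 404--413.

\bibitem{GAR} J. B. Garnett, Bounded Analytic Functions, Academic Press (1981).

\bibitem{LNST} J. Laitila, P. J. Nieminen, E. Saksman, H.-O. Tylli, Rigidity of composition operators on the Hardy space $H^p$, Adv. Math. 319 (2017), 610--629.

\bibitem{MEM} P. Lef\`evre, D. Li, H. Queff\'elec, L. Rodr{\'\i}guez-Piazza, Composition operators on Hardy-Orlicz spaces, Memoirs Amer. Math. Soc. 207 (2010), no.~974.

\bibitem{LENS} P. Lef\`evre, D. Li, H. Queff\'elec, L. Rodr{\'\i}guez-Piazza, Some new properties of composition operators associated with lens maps, arXiv:1201.0636.

\bibitem{LR} P. Lef\`evre, L. Rodr{\'\i}guez-Piazza, Absolutely summing Carleson embeddings on Hardy spaces, Adv. Math. 340 (2018), 528--587.

\bibitem{LQR} D. Li, H. Queff\'elec, L. Rodr{\'\i}guez-Piazza, Approximation numbers of composition operators on $H^p$, arXiv:1502.06580.

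\bibitem{LUE} D. H. Luecking, Trace ideal criteria for Toeplitz operators, J. Funct. Anal. 73 (1987), 345--368.

\bibitem{LUE2} D. H. Luecking, Embedding derivatives of Hardy spaces into Lebesgue spaces, Proc. London Math. Soc. 63 (1991), 595--619.

\bibitem{MUL} P. F. X. M\"uller, Isomorphisms between $H^1$ Spaces, Monografie Matematyczne 66, Birkh\"auser (2005).

\bibitem{PIE} A. Pietsch, Operator Ideals, North-Holland (1980).

\bibitem{SAR} D. Sarason, Weak compactness of holomorphic composition operators on $H^1$, Lecture Notes in Math. 1511, Springer (1992), 75--79.

\bibitem{ST} J. H. Shapiro, P. D. Taylor, Compact, nuclear, and Hilbert-Schmidt composition operators on $H^2$, Indiana Univ. Math. J. 23 (1973), 471--496.

\bibitem{STE} E. M. Stein, Topics in Harmonic Analysis Related to the Littlewood-Paley Theory, Princeton University Press (1970).

\end{thebibliography}
\end{document}
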